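\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bO}{\partial\Omega}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\LM}{\mathcal{L}_M}

\begin{document}

\title[Uniqueness and stability from zonal currents]{Nonlinear Calder\'on problem: Almost sure uniqueness and stability from zonal currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
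In [Garde \& Hirvensalo, SIAM J.\ Appl.\ Math., 2025] the linearised Calder\'on problem in the 3D ball was solved using only zonal currents, which depend on one variable. We consider such currents in the nonlinear problem, on a smooth domain in dimension $d\geq 3$. The data then has as many variables as the conductivity. For almost every conductivity drawn from a log-Gaussian prior of finite smoothness, we prove that this data determines the whole Neumann-to-Dirichlet map with H\"older stability. Hence it determines the conductivity among all Lipschitz conductivities. There is no assumption of smallness or of a known boundary layer. In the ball we also prove that any infinite set of zonal harmonics, however sparse, determines a generic smooth conductivity.
\end{abstract}

\maketitle

\noindent Keywords: Calder\'on problem, formally determined data, global uniqueness, stability.

\noindent 2020 Mathematics Subject Classification: 35R30, 35R25, 60G15.

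\section{Introduction}

Let $\Omega$ be a bounded smooth domain in $\R^d$, $d\geq3$, with connected boundary. A conductivity is a function $\gamma>0$ on $\Omega$ with $\log\gamma\in L^\infty(\Omega)$. A real current density $f\in L^2(\bO)$ with mean value $\bar f$ induces the potential $u_f^\gamma\in H^1(\Omega)$, defined by
\begin{equation*}
 -\nabla\cdot(\gamma\nabla u_f^\gamma)=0\text{ in }\Omega,\qquad \gamma\partial_\nu u_f^\gamma=f-\bar f\text{ on }\bO,\qquad \int_{\bO}u_f^\gamma\,\di S=0,
\end{equation*}
with $\nu$ the outward unit normal. The Neumann-to-Dirichlet (ND) map is $\Lambda(\gamma)f=u_f^\gamma|_{\bO}$. It is self-adjoint on $L^2(\bO)$ and annihilates constants. Norms and inner products without subscripts, including operator norms, refer to $L^2(\bO)$.

Calder\'on \cite{Calderon} asked whether $\Lambda(\gamma)$ determines $\gamma$. This was proved for smooth conductivities in \cite{SU}, and by \cite{CR} any two Lipschitz conductivities with the same ND map coincide. These theorems use a kernel in $2d-2$ variables to find a function of $d$ variables. Garde and Hirvensalo \cite{GH} found that the excess is not needed after linearising at $\gamma\equiv1$ in the 3D ball: the zonal harmonics suffice as currents. Their method was carried over to other domains in \cite{Hirvensalo}.

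To pose the corresponding nonlinear problem, fix a Morse function $\phi$ on $\bO$. The height function in almost any direction is an example, and in the unit ball $B$ we take $\phi(x)=x_d$. Call a function on $\bO$ \emph{zonal} if it is a function of $\phi$, and let $P$ be the orthogonal projection of $L^2(\bO)$ onto the zonal functions. The problem is:
\begin{equation*}
 \text{\emph{Determine $\gamma$ from $\Lambda(\gamma)P$.}}
\end{equation*}
The currents depend on one variable and the voltages on $d-1$ variables, so the problem is formally determined.

We say that a set of currents \emph{determines} $\gamma$ if $\tg=\gamma$ is the only Lipschitz conductivity with $\Lambda(\tg)f=\Lambda(\gamma)f$ for all $f$ in the set. For $M\in\N$ put
\begin{equation*}
 \LM=\{\gamma\mid \norm{\log\gamma}_{W^{1,\infty}(\Omega)}\leq M\}.
\end{equation*}
Our main result is the following.

\begin{theorem}\label{thm:main}
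Let $\log\gamma$ be distributed according to a Gaussian measure on $C^1(\overline\Omega)$, with any mean, whose Cameron--Martin space contains $C^s(\overline\Omega)$ for some $s\in\N$. There is $\beta=\beta(d,s)>0$ such that, almost surely, for each $M$ there is a constant $C$ with
\begin{equation}\label{eq:main}
 \norm{\Lambda(\gamma)-\Lambda(\tg)}\leq C\norm{(\Lambda(\gamma)-\Lambda(\tg))P}^\beta\qquad\text{for all }\tg\in\LM.
\end{equation}
In particular, the zonal currents almost surely determine $\gamma$.
\end{theorem}

The theorem covers the Whittle--Mat\'ern priors of Bayesian inversion, that is, restrictions to $\Omega$ of Gaussian fields with covariance proportional to $(1-\Delta)^{-\alpha}$, $\alpha>1+d/2$. Only $\gamma$ is random. The competitor $\tg$ is arbitrary, and need not be close to $\gamma$ or agree with it anywhere.

Because \eqref{eq:main} is a H\"older estimate, the logarithmic stability known for full data survives. Suppose that $\gamma$ satisfies \eqref{eq:main}, and that $\log\gamma$ and $\log\tg$ lie in a fixed bounded subset of $C^{1,\alpha}(\overline\Omega)$ for some $\alpha\in(0,1)$. Appendix~\ref{sec:energy} gives constants $C,c>0$ such that, for $0<\epsilon<1/2$,
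\begin{equation}\label{eq:log}
 \norm{(\Lambda(\gamma)-\Lambda(\tg))P}\leq\epsilon\quad\Longrightarrow\quad\norm{\gamma-\tg}_{L^\infty(\Omega)}\leq C\abs{\log\epsilon}^{-c}.
\end{equation}

For uniqueness alone, one can go far below the count of variables. Let $Y_k$ be the $L^2$-normalised zonal spherical harmonic of degree $k$ on $\partial B$.

\begin{theorem}\label{thm:sparse}
Let $S\subseteq\N$ be any infinite set. The conductivities that are determined by $\{Y_k\}_{k\in S}$ include a dense $G_\delta$ subset of the positive functions in $C^\infty(\overline B)$.
\end{theorem}

The genericity in Theorem~\ref{thm:sparse} cannot be dropped in general, as Section~\ref{sec:example} shows. We do not claim that the full set of zonal currents determines every conductivity. The proofs use the fine structure of $\gamma$ near $\bO$, so they do not cover, for instance, conductivities that are constant there. The constants $C$ in \eqref{eq:main} and \eqref{eq:log} depend on $\gamma$.

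To our knowledge, these are the first global uniqueness results for the nonlinear problem in $d\geq3$ with a one-parameter family of currents, outside of analytic, symmetric, or finite-dimensional classes. The closest nonlinear work is \cite{Klibanov,KLZ}. There a source moves along a curve, and the analysis assumes that the logarithm of the field is a finite sum in a fixed basis of functions of the source position. Finitely many currents suffice in suitable finite-dimensional classes \cite{AS,Harrach,APSS}. Partial data theorems, from \cite{KSU} to the recent one-patch theorem \cite{OpenAI}, use all inputs on an open set, and thus still $2d-2$ variables. For formally determined problems in potential scattering at all energies, generic uniqueness was proved in \cite{Stefanov}.

The proofs rest on two facts. Let $D=\Lambda(\gamma)-\Lambda(\tg)$ vanish on zonal currents, and let $g$ be a current that was not applied. First, away from the support of $g$, the function $Dg$ is locally approximated to any fixed order by measured voltages. It therefore inherits the fine oscillations of $\gamma$, whatever $\tg$ is. Second, these oscillations have a nonzero zonal part unless $Dg$ is locally constant. But $PDg=0$ by self-adjointness. This scheme is modelled on controlled rough paths \cite{Gubinelli} and Norris' lemma for them \cite{HP}.

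\subsection{Article structure}

Section~\ref{sec:example} exhibits an exceptional conductivity. Section~\ref{sec:local} constructs the local approximations, and Section~\ref{sec:random} shows that their oscillations are almost surely visible to zonal functions. The two theorems are proved in Sections~\ref{sec:proofmain} and~\ref{sec:proofsparse}. Appendix~\ref{sec:energy} derives \eqref{eq:log}.

\section{A simple exceptional example}\label{sec:example}

We construct an infinite set $S$ for which $\{Y_k\}_{k\in S}$ does not determine the conductivity $1$, even among smooth conductivities. For radial $\gamma$ we have $(\Lambda(\gamma)-\Lambda(1))Y_k=\lambda_k(\gamma)Y_k$. With $u=\abs{x}^kY_k/k$, the Dirichlet and Thomson principles give the well-known bounds
\begin{equation}\label{eq:mono}
 \int_B(1-\gamma)\abs{\nabla u}^2\,\di x\leq\lambda_k(\gamma)\leq\int_B(\gamma^{-1}-1)\abs{\nabla u}^2\,\di x.
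\end{equation}
The spherical means of $\abs{\nabla u}^2$ are proportional to $\abs{x}^{2k-2}$.

Take nonzero smooth radial functions $\sigma_0,\sigma_1,\ldots\geq0$, supported in disjoint closed shells that are ordered outwards in $\{1/4<\abs{x}<1/2\}$. Let $\log\gamma=\sigma_0+\sum_{j\geq1}t_j\sigma_j$ with $\abs{t_j}\leq\delta_j$. Once $\delta_j>0$ is fixed, choose $k_j>k_{j-1}$ so large that, for $t_j=\pm\delta_j$ and $k=k_j$, shell $j$ contributes three times as much in absolute value to each integral in \eqref{eq:mono} as all inner shells together. Take the later $\delta_i$ so small that the same holds for the outer shells, and that the series converges in $C^\infty$.

Then $\mp\lambda_{k_j}(\gamma)>0$ whenever $t_j=\pm\delta_j$. The Poincar\'e--Miranda theorem in the first $n$ parameters, followed by compactness as $n\to\infty$, gives $\gamma\not\equiv1$ with $\lambda_{k_j}(\gamma)=0$ for all $j$.

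\section{Constructing local approximations of voltages}\label{sec:local}

We normalise $\phi$ to have range $[-1,1]$ and write $V\psi=\nabla_{\bO}\phi\cdot\nabla_{\bO}\psi$, where $\nabla_{\bO}$ is the surface gradient. For $x\in\bO$ let $\Sigma_t(x)=\bO\cap B(x,t)$. Fix $R_0>0$ so small that these caps are nearly flat discs for $t\leq2R_0$, on which $\phi$ varies by less than $1/4$. Let $\norm{\cdot}_{x,t}$ be the root mean square over $\Sigma_t(x)$, and put
\begin{equation*}
 \osc_{x,t}\psi=\inf_{c\in\R}\norm{\psi-c}_{x,t}.
\end{equation*}

\subsection{On standard estimates}

Constants in this subsection are uniform for $\gamma\in\LM$. For $\norm{\sigma}_\infty\leq1$,
\begin{equation}\label{eq:taylor}
 \inner{(\Lambda(\gamma\e^\sigma)-\Lambda(\gamma))f,g}=-\int_\Omega\sigma\gamma\nabla u_f^\gamma\cdot\nabla u_g^\gamma\,\di x+O(\norm{\sigma}_\infty^2\norm{f}\norm{g}).
\end{equation}
Schauder theory gives $\norm{u_f^\gamma}_{C^{1,1/2}(\overline\Omega)}\leq C\norm{f}_{C^1}$. Locally, if $v\in H^1(\Omega)$ solves the conductivity equation in $\Omega\cap B(x,2t)$ with $\gamma\partial_\nu v=g$ on $\Sigma_{2t}(x)$, then
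\begin{equation}\label{eq:schauder}
 \norm{v}_{C^{1,1/2}(\Sigma_t(x))}\leq Ct^{-d}\bigl(\norm{v}_{H^1(\Omega)}+\norm{g}_{C^1(\Sigma_{2t}(x))}\bigr).
\end{equation}
If $U\in H^2(\Omega)$ and $f=\partial_\nu U$, then the identity $\gamma\nabla(U/\gamma)=\nabla U-U\nabla\log\gamma$ and the energy estimate give
\begin{equation}\label{eq:quasi}
 \norm{\nabla(u_f^\gamma-U/\gamma)}_{L^2(\Omega)}+\norm{\gamma\nabla u_f^\gamma-\nabla U}_{L^2(\Omega)}\leq C\bigl(\norm{\Delta U}_{H^1(\Omega)^*}+\norm{U}_{L^2(\Omega)}\bigr).
\end{equation}
Comparison with an affine function shows that, on $\Sigma_t(x)$,
\begin{equation}\label{eq:interp}
 \abs{\nabla_{\bO}\psi}\leq C\bigl(t^{1/2}\norm{\psi}_{C^{1,1/2}(\Sigma_t(x))}+t^{-1}\osc_{x,t}\psi\bigr).
\end{equation}

Since $\phi$ is a Morse function, $\abs{\nabla_{\bO}\phi}$ is comparable to the distance to the finite set of critical points, and every band $\{\abs{\phi-t_0}\leq\delta\}$ has measure at most $C\delta^{1/2}$. If $\abs{\nabla_{\bO}\phi}\geq\delta$ on $\supp\psi$, with $\delta\leq1\leq\abs{\lambda}$, then mollifying at scale $1/\abs{\lambda}$ and integrating by parts gives
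\begin{equation}\label{eq:oscint}
 \Bigl|\int_{\bO}\psi\,\e^{\I\lambda\phi}\,\di S\Bigr|\leq C\delta^{-2}\abs{\lambda}^{-1/2}\norm{\psi}_{C^{1/2}}.
\end{equation}

\subsection{On decay at a boundary point}

Fix an integer $p\geq2$. Let $\mathcal P$ be the space of harmonic polynomials on $\R^d$ of degree at most $p$ that are even in $y_d$ and vanish at $0$, and let $n_p=\dim\mathcal P$. Restriction to $\{y_d=0\}$ maps $\mathcal P$ bijectively onto the polynomials in $d-1$ variables of degree at most $p$ that vanish at $0$.

Call $\psi$ \emph{flat} at $x\in\bO$ if $\osc_{x,t}\psi=O(t^{p+1/2})$ as $t\to0$. Let $\mathcal S_x(\gamma)$ consist of the $v\in H^1(\Omega)$ that solve $\nabla\cdot(\gamma\nabla v)=0$ in $\Omega\cap B(x,R_0)$ and have
\begin{equation*}
 [v]_x=\norm{v}_{H^1(\Omega)}+\sup_{0<t\leq R_0}t^{-p}\norm{\gamma\partial_\nu v}_{x,t}<\infty.
\end{equation*}
The next lemma says that flatness amounts to exactly $n_p$ linear conditions, for every Lipschitz conductivity. It is a quantitative form of the local expansions in \cite{Bers}, and the proof is a Campanato iteration.

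\begin{lemma}\label{lem:decay}
Let $\gamma\in\LM$ and $x\in\bO$.
\begin{enumerate}
\item[(i)] For each $r\in(0,R_0]$ there is a linear map $J:\mathcal S_x(\gamma)\to\mathcal P$ such that $Jv=0$ implies
\begin{equation*}
 \osc_{x,t}v\leq C_0t^{p+1/2}[v]_x,\qquad r\leq t\leq R_0.
\end{equation*}
The constant $C_0$ is independent of $\gamma\in\LM$, $x$, and $r$.
\item[(ii)] There are a coordinate half-ball $\omega\subset\Omega\cap B(x,R_0)$ centred at $x$, and solutions $v_1,\dots,v_{n_p}$ near $\overline\omega$ with zero Neumann trace, with the following property. If $u_1,\dots,u_{n_p}$ are also such solutions, and all $\norm{\nabla(u_i-v_i)}_{L^2(\omega)}$ are small enough, then no nontrivial linear combination of the $u_i$ is flat at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Flatten the boundary by coordinates $y$ centred at $x$ with orthogonal differential there, and divide the equation by $\gamma(x)$. Its coefficient matrix becomes $I+O(\abs{y})$. For a small $R>0$ let $r_j=2^{-j}R$, and let $\norm{\cdot}_j$ be the root mean square over the half-ball $B_j^+=\{\abs{y}<r_j,\ y_d>0\}$. For a solution $v$, let $q_j\in\mathcal P$ minimise $\norm{\nabla(v-q_j)}_j$, and put
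\begin{equation*}
 a_j=\norm{\nabla q_j}_j,\qquad b_j=\norm{\nabla(v-q_j)}_j.
\end{equation*}
Let $h$ be harmonic in $B_j^+$, equal to $v$ on the curved face, with zero normal derivative on the flat face. Testing both equations with $v-h$ gives
\begin{equation*}
 \norm{\nabla(v-h)}_j\leq C\varepsilon_j,\qquad \varepsilon_j=R(a_j+b_j)+Gr_j^p,
\end{equation*}
where $G=[v]_x$. One can take $G=0$ if the Neumann trace vanishes on the flat face of $B_0^+$.

The even extension of $h$ is harmonic, and the gradients of its homogeneous components are orthogonal on each half-ball centred at $0$. On $B_j^+$ the field $\nabla(v-h)$ is orthogonal to the gradients of all even harmonic functions. Hence $h=h(0)+q_j+h'$, where $h'$ only has components of degree above $p$, and $\norm{\nabla h'}_j\leq b_j$. By homogeneity,
\begin{equation}\label{eq:iteration}
 a_{j+1}\geq2^{1-p}a_j-C\varepsilon_j,\qquad b_{j+1}\leq2^{-p}b_j+C\varepsilon_j,
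\end{equation}
with $C$ independent of $R$.

(i) Choose $n$ with $r_n\leq r$, and let $Jv=q_n$. Suppose $a_n=0$. Put $\lambda=2^{1/2-p}$ and $m=\max_{j\leq n}\lambda^{-j}(a_j+b_j)$, so that $\varepsilon_j\leq\lambda^j(Rm+G)$. Iterate the first inequality in \eqref{eq:iteration} backwards from $n$, and the second forwards from $0$. Both geometric series have ratio $2^{-1/2}$, so $m\leq b_0+C(Rm+G)$. Fixing $R$ small gives $m\leq C[v]_x$. By the trace and Poincar\'e inequalities, the mean square oscillation of $v$ on the flat face of $B_j^+$ has square root at most $Cr_j(a_j+b_j)\leq Cr_j^{p+1/2}[v]_x$. For $t\geq R/2$ the claim follows from the trace theorem.

(ii) Let $G=0$ and $\omega=B_0^+$. On the flat face of $B_j^+$, the root mean square oscillation of $q_j$ is at least $cr_ja_j$, and that of $v-q_j$ is at most $Cr_jb_j$. Thus there is $\kappa\in(0,1)$, depending only on $p$ and $d$, such that the oscillation of $v$ is at least $cr_ja_j/2$ when $b_j\leq\kappa a_j$. For small $R$, \eqref{eq:iteration} shows that $b_j\leq\kappa a_j$ implies
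\begin{equation*}
 a_{j+1}\geq2^{3/4-p}a_j\qquad\text{and}\qquad b_{j+1}\leq\kappa a_{j+1}.
\end{equation*}
So if $a_0>0$ and $b_0\leq\kappa a_0$, the oscillations are bounded below by a multiple of $r_j^{p+1/4}$, and $v$ is not flat. This applies whenever $\norm{\nabla(v-q)}_0\leq\frac\kappa2\norm{\nabla q}_0$ for some nonzero $q\in\mathcal P$.

For $q\in\mathcal P$, solve the equation in the half-ball of radius $2R$, with Dirichlet values $q$ on the curved face and zero Neumann trace on the flat face. The solution $v_q$ is linear in $q$ and satisfies $\norm{\nabla(v_q-q)}_0\leq CR\norm{\nabla q}_0$. Take $CR\leq\kappa/4$, and let the $v_i$ correspond to a basis of $\mathcal P$.
\end{proof}

\subsection{On approximation by measured voltages}

Let $\mathcal E$ be a linear space of smooth mean-free currents. We call $\mathcal E$ \emph{$p$-complete} for $\gamma$ if the following holds at every $x_0\in\bO$. There are currents $f_1^x,\dots,f_{n_p}^x$ in a finite-dimensional subspace of $\mathcal E$, depending continuously on $x$ near $x_0$, such that $f_i^x(y)=O(\abs{y-x}^p)$, and such that no nontrivial linear combination of the $\Lambda(\gamma)f_i^{x_0}$ is flat at $x_0$.

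This property only involves the measurements on $\mathcal E$, so it passes to any competitor with the same data. The next lemma is a stable version of that observation.

\begin{lemma}\label{lem:transfer}
Let $\mathcal E$ be $p$-complete for $\gamma\in\LM$. There are a finite-dimensional space $E\subseteq\mathcal E$ and constants $\epsilon_0,C>0$ with the following property. Let $\tg\in\LM$ satisfy $\norm{(\Lambda(\tg)-\Lambda(\gamma))|_E}\leq\epsilon_0$. Then for all $x\in\bO$, $r\in(0,R_0]$, and $v\in\mathcal S_x(\tg)$, there is $f\in E$ with
\begin{equation*}
 \norm{f}+r^{-p}\osc_{x,r}(v-\Lambda(\tg)f)\leq C[v]_x.
\end{equation*}
\end{lemma}

\begin{proof}
By compactness of $\bO$ it is enough to treat $x$ near a fixed $x_0$. For $\xi\in\R^{n_p}$ let $f_\xi=\sum_i\xi_if_i^x$ and $w_\xi=u_{f_\xi}^{\tg}$. Then $[w_\xi]_x\leq C_1\abs{\xi}$, uniformly in $x$ and $\tg$.

For $x=x_0$, $\tg=\gamma$, and any unit vector $\xi$, the function $t^{-p-1/2}\osc_{x,t}w_\xi$ is unbounded. By compactness of the unit sphere there is a finite set $T\subset(0,R_0]$ such that
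\begin{equation}\label{eq:lower}
 \max_{t\in T}t^{-p-1/2}\osc_{x,t}w_\xi>2C_0C_1\abs{\xi},\qquad\xi\neq0.
\end{equation}
As $T$ is finite, \eqref{eq:lower} persists for $x$ near $x_0$ and for all $\tg$ as in the statement, if $\epsilon_0$ is small.

Take $J$ from Lemma~\ref{lem:decay}(i), for $\tg$ and the radius $\min(\{r\}\cup T)$. By \eqref{eq:lower} the map $\xi\mapsto Jw_\xi$ is injective, and so it is onto $\mathcal P$. Choose $\xi$ with $J(v-w_\xi)=0$. Then
\begin{equation}\label{eq:upper}
 \osc_{x,t}(v-w_\xi)\leq C_0t^{p+1/2}([v]_x+C_1\abs{\xi}),\qquad t\in\{r\}\cup T.
\end{equation}
Comparing \eqref{eq:lower} and \eqref{eq:upper} on $T$ gives $2C_0C_1\abs{\xi}\leq C_0C_1\abs{\xi}+C[v]_x$. Hence $\abs{\xi}\leq C[v]_x$, and \eqref{eq:upper} at $t=r$ finishes the proof.
\end{proof}

We next glue the local approximations. Let $e_0,e_1,\dots$ be real orthonormal Laplace--Beltrami eigenfunctions on $\bO$, in order of increasing eigenvalue. Let $\mathcal H_N$ be the span of those with eigenvalue at most $N^2$, and $n=\dim\mathcal H_N=O(N^{d-1})$. For $a=(a_0,\dots,a_{n-1})\in\mathcal H_N^n$ put $\abs{a}^2=\sum_\ell\norm{a_\ell}^2$ and
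\begin{equation*}
 \Psi_a(\gamma)=a_0+\sum_{\ell=1}^{n-1}a_\ell\,\Lambda(\gamma)e_\ell,\qquad Z_a(\gamma)=\sum_{\ell=1}^{n-1}a_\ell\,V\Lambda(\gamma)e_\ell.
\end{equation*}

\begin{lemma}\label{lem:glue}
Let $E\subset C^\infty(\bO)$ be finite-dimensional, $\gamma\in\LM$, $r$ small, and $N=\lceil r^{-2}\rceil$. Let $0\leq\chi\leq1$ satisfy $\norm{\chi}_{C^j}\leq C_jr^{-j}$ for all $j$. Suppose that for each $x\in\supp\chi$ there is $f\in E$ with
\begin{equation}\label{eq:modelled}
 \norm{f}+\norm{\psi}_{C^{1,1/2}(\Sigma_r(x))}+r^{-p}\osc_{x,r}(\psi-\Lambda(\gamma)f)\leq Q.
\end{equation}
Then there is $a\in\mathcal H_N^n$ with
\begin{equation*}
 \abs{a}\leq CQ,\qquad\norm{\chi\psi-\Psi_a(\gamma)}\leq CQr^p,\qquad\norm{\chi V\psi-Z_a(\gamma)}_\infty\leq CQr^{1/2},
\end{equation*}
where $C$ is independent of $\gamma$, $r$, $\psi$, and $Q$.
\end{lemma}

\begin{proof}
Write $\chi=\sum_i\chi_i$, where the $\chi_i\geq0$ are supported in boundedly overlapping caps $\Sigma_r(x_i)$ with $x_i\in\supp\chi$, and have $C^j$ norms $O(r^{-j})$. Let $f_i$ be the current in \eqref{eq:modelled} at $x_i$, and let $c_i=O(Q)$ be the constant attaining the oscillation. By \eqref{eq:modelled} and \eqref{eq:interp},
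\begin{equation*}
 \Bigl\|\chi\psi-\sum_i\chi_i(c_i+\Lambda(\gamma)f_i)\Bigr\|\leq CQr^p,\qquad\Bigl\|\chi V\psi-\sum_i\chi_iV\Lambda(\gamma)f_i\Bigr\|_\infty\leq CQr^{1/2}.
\end{equation*}
Let $a_0$ be the projection of $\sum_ic_i\chi_i$ onto $\mathcal H_N$, and for $\ell\geq1$ let $a_\ell$ be that of $\sum_i\inner{f_i,e_\ell}\chi_i$. Bessel's inequality gives $\abs{a}\leq CQ$. As $Nr\geq1/r$, these projections change the functions uniformly by $O(Qr^j)$, for every $j$. Projecting $f_i$ onto $\mathcal H_N$ changes it by $O(Qr^j)$ in $C^1$. Since $n$ and $\norm{\Lambda(\gamma)e_\ell}_{C^1}$ are bounded by a fixed power of $N$, all these errors are negligible.
\end{proof}

\section{Oscillations of random conductivities}\label{sec:random}

The functions $\Psi_a(\gamma)$ have $n^2$ parameters. We show that many more than $n^2$ of their zonal coefficients can be moved independently, by perturbing $\gamma$ at a polynomial cost. The counting follows the principle behind prevalent embeddings \cite{SYC}. The use of oscillating boundary data to probe a thin layer goes back to \cite{KV}.

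\begin{proposition}\label{prop:random}
Let $\gamma$ be as in Theorem~\ref{thm:main}. There is an integer $A=A(d,s)$ such that, almost surely, for all sufficiently large $N\in\N$,
\begin{equation}\label{eq:rough}
 \norm{Z_a(\gamma)}_\infty\leq N^{-1}\abs{a}+N^A\norm{P\Psi_a(\gamma)}\qquad\text{for all }a\in\mathcal H_N^n.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to work on the event $\gamma\in\LM$ for fixed $M$. Exponents denoted by $C$ depend only on $d$ and $s$, and never on $A$. Multiplicative constants are absorbed by taking $N$ large.

\emph{Step 1: Reduction to finitely many events.} For $\abs{a}\leq1$ we have $\norm{\Psi_a}+\norm{Z_a}_{C^{1/2}}\leq N^C$. Fix an $N^{-A}$-net of the unit sphere in $\mathcal H_N^n$ with at most $(3N^A)^{n^2}$ points. If $A$ is large and \eqref{eq:rough} fails, then some $a$ in the net has $\norm{Z_a}_\infty\geq1/(2N)$ and $\norm{P\Psi_a}\leq N^{C-A}$.

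It follows that $\abs{Z_a}\geq1/(4N)$ on a cap of radius $N^{-C}$. If $\delta$ is a sufficiently large negative power of $N$, the bound on the measure of bands shows that this cap has a point where $\phi$ is at distance at least $3\delta$ from its critical values. Move that point to the nearest point $x_0$ of a fixed, sufficiently fine net of $\bO$ with at most $N^C$ points. Then $\phi(x_0)$ is at distance at least $2\delta$ from the critical values, and $\log\gamma$ belongs to the closed set
\begin{equation*}
 \mathcal A=\bigl\{\log\gamma\in C^1(\overline\Omega)\bigm|\gamma\in\LM,\ \abs{Z_a(\gamma)(x_0)}\geq\tfrac1{8N},\ \norm{P\Psi_a(\gamma)}\leq N^{C-A}\bigr\}.
\end{equation*}
We fix such $a$ and $x_0$, and estimate the probability of $\mathcal A$.

\emph{Step 2: Test functions and perturbations.} Let $\chi$ be a smooth zonal cutoff at scale $\delta$, equal to $1$ where $\abs{\phi-\phi(x_0)}\leq\delta/2$ and supported where $\abs{\phi-\phi(x_0)}<\delta$. On its support $\mu=\abs{\nabla_{\bO}\phi}\geq\delta$. Let $b\geq0$ be a bump of height $1$ and radius $N^{-C}$ at $x_0$. Choose the radius so that, on $\supp b$, we have $\chi=1$, and $Z_a(\gamma)$ has one sign and modulus at least $1/(16N)$ whenever $\log\gamma\in\mathcal A$.

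Use boundary normal coordinates $x=y-t\nu(y)$, and extend functions of $y\in\bO$ independently of $t$. Let $\zeta(t)\geq0$ be a cutoff to the collar, with $\zeta=1$ near $0$. For $m=8n^2$ and a large $K$, define
\begin{equation*}
 F_j=\chi\cos(jK\phi),\qquad\sigma_j=b\,\zeta(Kt)\sin(jK\phi),\qquad\Phi(\log\gamma)=\bigl(\inner{\Psi_a(\gamma),F_j}\bigr)_{j=1}^m.
\end{equation*}
The $F_j$ are zonal, so $\abs{\Phi}\leq N^{C-A}$ on $\mathcal A$. By \eqref{eq:taylor}, the derivative of $\Phi_j$ in the direction $\sigma_i$ is
\begin{equation*}
 L_{ji}=-\sum_{\ell\geq1}\int_\Omega\sigma_i\gamma\nabla u^\gamma_{e_\ell}\cdot\nabla u^\gamma_{a_\ell F_j}\,\di x.
\end{equation*}

\emph{Step 3: The matrix $L$ is invertible on $\mathcal A$.} For $k=jK$ put
\begin{equation*}
 U=\frac{\zeta(t)}{k\mu}\,a_\ell F_j\,\e^{-k\mu t},\qquad G_j=\e^{-k\mu t}\bigl(\cos(k\phi)\,\nu-\sin(k\phi)\,\mu^{-1}\nabla_{\bO}\phi\bigr).
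\end{equation*}
Then $\partial_\nu U=a_\ell F_j$. The phase $\Theta=\I\phi-\mu t$ satisfies $\abs{\nabla\Theta\cdot\nabla\Theta}\leq N^Ct$ over $\supp\chi$, and therefore
\begin{equation*}
 \abs{\Delta U}+k\abs{U}+k\abs{\nabla U-\zeta a_\ell\chi G_j}\leq N^C\e^{-k\delta t/2}.
\end{equation*}
The trace inequality on the parallel surfaces gives $\norm{\Delta U}_{H^1(\Omega)^*}\leq N^C/k$. By \eqref{eq:quasi},
\begin{equation*}
 \norm{\gamma\nabla u^\gamma_{a_\ell F_j}-\zeta a_\ell\chi G_j}_{L^2(\Omega)}\leq N^CK^{-1}.
\end{equation*}
The field $X=\sum_{\ell\geq1}a_\ell\nabla u^\gamma_{e_\ell}$ has $C^{1/2}$ norm at most $N^C$ in the collar, and $X\cdot\nabla_{\bO}\phi=Z_a$ on $\bO$. Since $\sigma_i$ is supported where $t=O(1/K)$, we can replace $X$ and the volume density by their boundary values, and obtain
\begin{equation*}
 KL_{ji}=\int_{\bO}b\,w_j\sin(iK\phi)\bigl(\sin(jK\phi)\mu^{-1}Z_a-\cos(jK\phi)X\cdot\nu\bigr)\di S+O(N^CK^{-1/2}),
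\end{equation*}
where $w_j=\int_0^\infty\zeta(t)\e^{-j\mu t}\,\di t\geq N^{-C}$. By \eqref{eq:oscint},
\begin{equation*}
 KL_{ji}=\frac{\delta_{ji}}{2}\int_{\bO}b\,w_j\mu^{-1}Z_a\,\di S+O(N^CK^{-1/2}).
\end{equation*}
The last integral has modulus at least $N^{-C}$ on $\mathcal A$. All exponents so far are independent of $K$. Taking $K$ to be a large fixed power of $N$ gives $\abs{L\tau}\geq N^{-C}\abs{\tau}$ for $\tau\in\R^m$.

\emph{Step 4: Disjoint translates.} Write $\sigma_\tau=\sum_i\tau_i\sigma_i$. By Step 3 and \eqref{eq:taylor} there is $C_2=C_2(d,s)$ such that
\begin{equation*}
 \abs{\Phi(w+\sigma_\tau)-\Phi(w)}\geq N^{-C_2}\abs{\tau}\qquad\text{for }w\in\mathcal A,\ \abs{\tau}\leq N^{-C_2}.
\end{equation*}
By the closed graph theorem, $C^s(\overline\Omega)$ embeds continuously in the Cameron--Martin space. After increasing $C_2$, these $\sigma_\tau$ thus have Cameron--Martin norm at most $1$.

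Let $\tau$ range over the points with $\abs{\tau}\leq N^{-C_2}/2$ in a cubic lattice of spacing $N^{C-A}$. Since $\Phi$ is small on $\mathcal A$, we can choose this $C$ so that the sets $\mathcal A+\sigma_\tau$ are pairwise disjoint. For $A$ large, there are at least $N^{Am/2}$ of them. The Cameron--Martin formula \cite[Section~2.4]{Bogachev} and the Cauchy--Schwarz inequality give $\mathbb P(\mathcal A)^2\leq\e\,\mathbb P(\mathcal A+\sigma_\tau)$. Summing over $\tau$ yields
\begin{equation*}
 \mathbb P(\mathcal A)\leq2N^{-Am/4}=2N^{-2An^2}.
\end{equation*}
There are at most $N^C(3N^A)^{n^2}$ choices of $(a,x_0)$. The resulting bound is summable in $N$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

The rest of the proof is deterministic. Fix $\gamma$ satisfying \eqref{eq:rough} for all large $N$, and enlarge $M$ so that $\gamma\in\LM$. Let $p=2A+1$. Combining \eqref{eq:rough} with Lemma~\ref{lem:glue} shows that, under the hypotheses of that lemma and for small $r$,
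\begin{equation}\label{eq:norris}
 \norm{P(\chi\psi)}\leq Qr^p\quad\Longrightarrow\quad\norm{\chi V\psi}_\infty\leq CQr^{1/2}.
\end{equation}

\begin{lemma}\label{lem:runge}
The smooth mean-free zonal currents form a $p$-complete space for $\gamma$.
\end{lemma}

\begin{proof}
We run the Lax--Malgrange duality argument twice: first with $\mathcal E$ the space of all smooth mean-free currents, and then with $\mathcal E$ the zonal ones.

Fix $x_0\in\bO$. By symmetry assume $\phi(x_0)\leq0$, and put $\Gamma=\{\phi>1/2\}$. Take $\omega$ and $v_i$ from Lemma~\ref{lem:decay}(ii) at $x_0$. Currents supported in $\Gamma$ vanish near $x_0$. So it suffices to approximate each $\nabla v_i$ in $L^2(\omega)$ by fields $\nabla u_f^\gamma$ with $f\in\mathcal E$ supported in $\Gamma$. Let $H\in L^2(\omega)^d$ be orthogonal to all these fields, and let $v\in H^1(\Omega)$ solve
\begin{equation*}
 \int_\Omega\gamma\nabla v\cdot\nabla w\,\di x=\int_\omega H\cdot\nabla w\,\di x,\qquad w\in H^1(\Omega).
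\end{equation*}
Then $\inner{v,f}=0$ for all such $f$. Outside $\overline\omega$, the function $v$ is a solution with zero Neumann trace.

Suppose we know that $v$ is constant on an open subset of $\Gamma$. By unique continuation from Cauchy data, valid for Lipschitz coefficients, $v$ equals a constant $c$ on the connected set $\Omega\setminus\overline\omega$. Take $w$ to be an extension of $v_i$, and use $v-c$ as a test function for $v_i$. This gives $\int_\omega H\cdot\nabla v_i\,\di x=0$, which proves the approximation.

In the first case, $v$ is clearly constant on $\Gamma$. Hence the space of all smooth mean-free currents is $p$-complete.

In the second case, after subtracting a constant from $v$, we have $P(\chi v)=0$ for every smooth zonal cutoff $\chi$ supported in $\Gamma$. By the first case, Lemma~\ref{lem:transfer} with $\tg=\gamma$, and \eqref{eq:schauder}, the trace of $v$ satisfies \eqref{eq:modelled} on $\Gamma$ with $Q$ independent of $r$. Letting $r\to0$ in \eqref{eq:norris} gives $Vv=0$ on $\Gamma$. Forward trajectories of $V$ stay in $\Gamma$ and tend to critical points of $\phi$. So the continuous function $v$ takes finitely many values on $\Gamma$, and is locally constant there.
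\end{proof}

Let $\tg\in\LM$ and $D=\Lambda(\gamma)-\Lambda(\tg)$, and let $\epsilon>0$ be any upper bound for $\norm{DP}=\norm{PD}$. As $D$ is uniformly bounded, we may assume that $\epsilon$ is small. By Lemma~\ref{lem:runge}, Lemma~\ref{lem:transfer} then applies to both conductivities, with a space $E$ of zonal currents. Define $r$, $\rho$, and $Q$ by
\begin{equation*}
 r^{p+d}=\epsilon,\qquad\rho^{p+d+1}=r^{1/18},\qquad Q=\rho^{-p-d}.
\end{equation*}

\emph{Step 1: Currents vanishing on a band.} We claim that, for any $x_0\in\bO$,
\begin{equation}\label{eq:band}
 \abs{\nabla_{\bO}Dg(x_0)}\leq C\rho\norm{g}\qquad\text{if }g=0\text{ on }\{\abs{\phi-\phi(x_0)}<3\rho\}.
\end{equation}
Put $t_0=\phi(x_0)$. By splitting $g$ in two and using symmetry, we may assume that $g$ is supported in $\{\phi\leq t_0-3\rho\}$, with $\norm{g}=1$. The current $g'=g-Pg$ is mean-free and supported in the same set. Let $\psi=Dg'$.

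If $\phi(x)\geq t_0-2\rho$, then $x$ is at distance at least $c\rho$ from that set. Hence $[u_{g'}^\gamma]_x+[u_{g'}^{\tg}]_x\leq CQ$. By \eqref{eq:schauder}, both $\psi$ and $Dg$ have $C^{1,1/2}$ norm at most $CQ$ on a cap about $x$ of radius comparable to $\rho$. Lemma~\ref{lem:transfer} gives currents $f,\tilde f\in E$ of norm at most $CQ$ for the two potentials. Since $\osc_{x,r}D\tilde f\leq CQr^{-d}\epsilon$, we get
\begin{equation*}
 \osc_{x,r}\bigl(\psi-\Lambda(\gamma)(f-\tilde f)\bigr)\leq CQr^p.
\end{equation*}
Take a zonal cutoff $\chi$ supported in $\{\phi\geq t_0-2\rho\}$ and equal to $1$ on $W=\{\phi\geq t_0-\rho\}$. Then $\norm{P(\chi\psi)}=\norm{\chi PDg'}\leq\epsilon$, so \eqref{eq:norris} gives $\abs{V\psi}\leq CQr^{1/2}$ on $W$.

Follow the flow of $V$ from $x\in W$ for time $r^{-1/3}$. The trajectory stays in $W$, and $\psi$ varies by at most $CQr^{1/6}$ along it. As $\phi$ increases by at most $2$, the trajectory meets a point where $\abs{\nabla_{\bO}\phi}^2\leq2r^{1/3}$. That point is within $Cr^{1/6}\ll\rho$ of a critical point $z$. Thus $\abs{\psi(x)-\psi(z)}\leq CQr^{1/6}$.

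There are finitely many critical points. On the connected cap $\Sigma_t(x_0)\subset W$ with $t=r^{1/9}$, the continuous function $\psi$ therefore varies by at most $CQr^{1/6}$. Since $\norm{Dg-\psi}\leq\epsilon$, also $\osc_{x_0,t}Dg\leq CQr^{1/6}$. Now \eqref{eq:interp} bounds the gradient by $CQr^{1/18}=C\rho$, which is \eqref{eq:band}.

\emph{Step 2: Currents supported in a small cap.} Sobolev's and H\"older's inequalities give, for measurable $\Sigma\subseteq\bO$,
\begin{equation}\label{eq:sobolev}
 \norm{w}_{L^2(\Sigma)}\leq C\abs{\Sigma}^{1/(2d-2)}\norm{w}_{H^{1/2}(\bO)}.
\end{equation}
Define $\delta$ by $\delta^{2d}=\rho^{1/(4d-4)}$. Let $g$ be supported in $\Sigma_\delta(y)$, and let $x\notin\Sigma_{2\delta}(y)$. By the dual of \eqref{eq:sobolev}, the restriction of $g$ to the band $\{\abs{\phi-\phi(x)}<3\rho\}$ has $H^{-1/2}$ norm at most $C\delta^{2d}\norm{g}$. Applying \eqref{eq:schauder} to this part of $g$, and \eqref{eq:band} to the rest, gives
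\begin{equation*}
 \abs{\nabla_{\bO}Dg(x)}\leq C\delta^d\norm{g}.
\end{equation*}
Any two points of $\bO\setminus\Sigma_{2\delta}(y)$ are joined in that set by a path of bounded length. So there is a constant $c_g=O(\norm{g})$ with
\begin{equation*}
 \abs{Dg-c_g}\leq C\delta^d\norm{g}\text{ outside }\Sigma_{2\delta}(y),\qquad\norm{Dg-c_g}_{L^2(\Sigma_{2\delta}(y))}\leq C\delta^{1/2}\norm{g}.
\end{equation*}
The second estimate is again \eqref{eq:sobolev}.

\emph{Step 3: Arbitrary currents.} Split $g\in L^2(\bO)$ into $O(\delta^{1-d})$ disjointly supported pieces $g_i$, carried by caps of radius $\delta$ whose doubles overlap boundedly. As $Dg$ is mean-free,
\begin{equation*}
 \norm{Dg}\leq\Bigl\|\sum_i(Dg_i-c_{g_i})\Bigr\|\leq C\delta^{1/2}\norm{g}+C\delta^d\sum_i\norm{g_i}\leq C\delta^{1/2}\norm{g}.
\end{equation*}
Here $\delta^{1/2}=\epsilon^\beta$ with $\beta=\beta(d,s)>0$, which proves \eqref{eq:main}. If $DP=0$, then $D=0$, and $\tg=\gamma$ by \cite{CR}. \hfill\qed

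\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:proofsparse}

Now $\Omega=B$ and $\phi=x_d$. Let $\mathcal E_S$ be the span of $\{Y_k\}_{k\in S}$. Its elements are polynomials in $z=x_d$, so they cannot be supported in a cap. We replace Lemma~\ref{lem:runge} by a transversality argument.

For a subspace $E\subset\mathcal E_S$ of dimension $m+p$, consider the map
\begin{equation}\label{eq:wronski}
 E\ni f\mapsto\bigl(f(z),f'(z),\dots,f^{(p-1)}(z)\bigr)\in\R^p.
\end{equation}
Its matrix is polynomial in $z$. It is onto for all but finitely many $z$, because linearly independent polynomials have a nonzero Wronskian. By the Smith normal form, its kernel contains elements $f_1^z,\dots,f_m^z$ that are polynomial in $z$ and linearly independent for every $z$.

\begin{lemma}\label{lem:jets}
For each $p\geq2$, the space $\mathcal E_S$ is $p$-complete for a dense set of positive $\gamma\in C^\infty(\overline B)$.
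\end{lemma}

\begin{proof}
Let $\mathcal T$ be the compact manifold of pairs $(x,T)$, where $x\in\partial B$ and $T$ is a unit linear functional on $p$-jets at $x$ of functions on $\partial B$, with $T1=0$. Take $m>\dim\mathcal T$ and define
\begin{equation*}
 \Xi(\gamma,x,T)=\bigl(T\Lambda(\gamma)f_i^{x_d}\bigr)_{i=1}^m\in\R^m.
\end{equation*}
Suppose $\Xi(\gamma,\cdot)$ has no zero. At every $x$, the jets of the $\Lambda(\gamma)f_i^{x_d}$ then span the $n_p$-dimensional space of $p$-jets modulo constants. Selecting a basis among them proves $p$-completeness.

It suffices to find such $\gamma$ near any $\gamma_0$ that is real-analytic on $\overline B$. We claim that, for every $(x,T)$, the derivative of $\Xi(\gamma_0\e^\sigma,x,T)$ at $\sigma=0$ maps $C_c^\infty(B)$ onto $\R^m$. Granting this, compactness gives one finite-dimensional space of $\sigma$ that works for all $(x,T)$, and for all small $\sigma$ in that space. The zeros $(\sigma,x,T)$ then form a manifold of codimension $m>\dim\mathcal T$. Its projection to the $\sigma$-space has measure zero, and the lemma follows.

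If the claim fails, there are $(x,T)$ and a nonzero $f\in\mathcal E_S$ such that $T\dot u=0$ for all $\sigma\in C_c^\infty(B)$, where
\begin{equation*}
 \nabla\cdot(\gamma_0\nabla\dot u)=-\nabla\cdot(\sigma\gamma_0\nabla u_f^{\gamma_0})\text{ in }B,\qquad\partial_\nu\dot u=0\text{ on }\partial B.
\end{equation*}
Use Cartesian coordinates $y=(y',y_d)$ centred at $x$, with the $y_d$-axis pointing inwards. The function $u_f^{\gamma_0}$ is nonconstant and analytic up to the boundary \cite[Chapter~8]{LM}. Its first nonzero Taylor term of positive degree is a harmonic polynomial $q$, homogeneous of degree $j\geq1$. Let $T_0(\partial_{y'})$, of order $l\geq1$, be the principal part of $T$.

Take $\sigma(y)=\eta(y/\epsilon)$ with $\eta\in C_c^\infty(\{y_d>0\})$. The functions $\epsilon^{-j}\dot u(\epsilon y)$ have bounded energy. Modulo constants they converge weakly, as $\epsilon\to0$, to the finite-energy solution $w$ of $\Delta w=-\nabla\cdot(\eta\nabla q)$ in the half-space with zero Neumann trace. By boundary regularity, the convergence holds with all derivatives near $0$. Thus
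\begin{equation*}
 0=\lim_{\epsilon\to0}\epsilon^{l-j}T\dot u=T_0(\partial_{y'})w(0)=c\int\eta\,\nabla q\cdot\nabla\bigl(T_0(\partial_{y'})\abs{y}^{2-d}\bigr)\di y
\end{equation*}
with $c\neq0$, where we used the Neumann function of the half-space.

We have $T_0(\partial_{y'})\abs{y}^{2-d}=\tilde q(y)\abs{y}^{2-d-2l}$, where $\tilde q$ is a harmonic polynomial congruent to a nonzero multiple of $T_0(y')$ modulo $\abs{y}^2$; see \cite[Chapter~5]{Axler}. In particular $\tilde q\neq0$. As $\eta$ is arbitrary, Euler's identity gives
\begin{equation*}
 \abs{y}^2\,\nabla q\cdot\nabla\tilde q=j(d+2l-2)\,q\tilde q.
\end{equation*}
This is impossible, since $\abs{y}^2$ is irreducible and divides no nonzero harmonic polynomial \cite[Chapter~5]{Axler}.
\end{proof}

Write $D=\Lambda(\gamma)-\Lambda(\tg)$. For $M\in\N$, a zonal $g_0\in L^2(\partial B)$, and $h\in C^\infty(\partial B)$ vanishing near the poles, define two sets of positive continuous functions on $\overline B$:
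\begin{align*}
 \mathcal O_M&=\{\gamma\mid\norm{\gamma-\tg}_\infty<1/M\text{ for all }\tg\in\LM\text{ with }DP=0\},\\
 \mathcal O_M(g_0,h)&=\{\gamma\mid\abs{\inner{Dg_0,V^*h}}<1/M\text{ for all }\tg\in\LM\text{ with }D|_{\mathcal E_S}=0\}.
\end{align*}
Both are open in the uniform topology, since $\LM$ is compact and $\Lambda$ is continuous in that topology.

Suppose that a smooth $\gamma$ belongs to all these sets, with $g_0$ and $h$ ranging over countable dense families. Let $\tg$ be Lipschitz with $D|_{\mathcal E_S}=0$. For smooth zonal $g$ we get $VDg=0$ away from the poles. So $Dg$ is constant along meridians, continuous, and mean-free, and hence zero. Thus $DP=0$, and membership in every $\mathcal O_M$ gives $\tg=\gamma$. By Baire's theorem, it remains to show that the smooth elements of each set are $C^\infty$-dense.

For $\mathcal O_M$, let $\gamma_0$ be smooth and $s\in\N$. Apply Theorem~\ref{thm:main} with mean $\log\gamma_0$ and a small Whittle--Mat\'ern covariance of high order. This gives elements of $\mathcal O_M$ arbitrarily close to $\gamma_0$ in $C^s$. By openness they can be taken smooth.

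For $\mathcal O_M(g_0,h)$, fix $s\geq2$. Let $\delta>0$ be small, depending only on $d$, and take an integer $p\geq(s+3)/\delta$. By Lemma~\ref{lem:jets} it suffices to approximate in $C^s$ a smooth $\gamma_0$ for which $\mathcal E_S$ is $p$-complete. Choose $M'\geq M$ so that $\mathcal L_{M'}$ contains a $C^1$ neighbourhood of $\gamma_0$.

Fix a space $E$ as in \eqref{eq:wronski}. Choose a smooth mean-free function $g$ of $x_d$ that vanishes near the levels where \eqref{eq:wronski} is not onto, such that $\abs{\inner{D(g-g_0),V^*h}}<1/(2M)$ for all pairs in $\mathcal L_{M'}$. For each $x\in\partial B$ there is then $g^x\in E$ with $g(y)-g^x(y)=O(\abs{y-x}^p)$, and $\norm{g^x}$ is bounded uniformly in $x$.

Let $\theta$ be the polar angle, so that $V=-\sin\theta\,\partial_\theta$. Put $\lambda=(d-2)/2$ and $\vartheta_k=(k+\lambda)\theta-\lambda\pi/2$. Darboux's formula \cite[Theorem~8.21.8]{Szego} gives, uniformly on $\supp h$,
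\begin{equation}\label{eq:darboux}
 (\sin\theta)^\lambda Y_k=c_k\cos\vartheta_k+O(k^{-1}),\qquad(\sin\theta)^\lambda k^{-1}\partial_\theta Y_k=-c_k\sin\vartheta_k+O(k^{-1}),
\end{equation}
where $c_k$ has a nonzero limit. With $\zeta$ as in Section~\ref{sec:random}, define for $k\in S$
\begin{equation*}
 \sigma_k=h\,(\sin\theta)^{\lambda+1}\zeta\bigl(k(1-\abs{x})\bigr)\sin\vartheta_k,\qquad\gamma_k=\gamma_0\exp(k^{-s-1}\sigma_k).
\end{equation*}
Then $\gamma_k\to\gamma_0$ in $C^s$. Let $\tg_k\in\LM$ be any conductivity with the same data as $\gamma_k$ on $\mathcal E_S$, and put $\psi_k=(\Lambda(\gamma_k)-\Lambda(\tg_k))g$. We show that $\inner{V\psi_k,h}\to0$, uniformly in the choice of $\tg_k$. This gives $\gamma_k\in\mathcal O_M(g_0,h)$ for large $k\in S$.

Let $r=k^{-\delta}$ and $N=\lceil r^{-2}\rceil$. Below, the exponents in $N^C$ depend only on $d$. For large $k$, Lemma~\ref{lem:transfer} for $\gamma_0$ applies to $\tg_k$ and $v=u^{\tg_k}_{g-g^x}$. It gives a uniformly bounded $f$ in a fixed finite-dimensional subspace of $\mathcal E_S$ with
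\begin{equation*}
 \osc_{x,r}\bigl(\psi_k-\Lambda(\gamma_k)(g-g^x-f)\bigr)=\osc_{x,r}\bigl(v-\Lambda(\tg_k)f\bigr)\leq Cr^p.
\end{equation*}
The $\psi_k$ are bounded in $C^{1,1/2}$. So Lemma~\ref{lem:glue} with $\chi=1$ gives $a\in\mathcal H_N^n$ with $\abs{a}\leq C$ and
\begin{equation}\label{eq:glued}
 \norm{\psi_k-\Psi_a(\gamma_k)}\leq Ck^{-s-3},\qquad\norm{V\psi_k-Z_a(\gamma_k)}_\infty\leq Cr^{1/2}.
\end{equation}

Self-adjointness gives $\inner{\psi_k,Y_k}=0$, and hence $\inner{\Psi_a(\gamma_k),Y_k}=O(k^{-s-3})$. Since $\gamma_0$ is smooth, $\norm{\Psi_a(\gamma_0)}_{H^j}\leq C_jN^{2j+C}$ for all $j$. For small $\delta$ this implies $\inner{\Psi_a(\gamma_0),Y_k}=O(k^{-s-3})$ as well. Expanding the difference by \eqref{eq:taylor} at $\gamma_k$, we obtain
\begin{equation}\label{eq:Ik}
 I_k=k\sum_{\ell\geq1}\int_B\sigma_k\gamma_k\nabla u^{\gamma_k}_{e_\ell}\cdot\nabla u^{\gamma_k}_{a_\ell Y_k}\,\di x=O(k^{-1}+N^Ck^{-s}).
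\end{equation}

We evaluate $I_k$ as in Step 3 of Proposition~\ref{prop:random}. The function $U=k^{-1}\abs{x}^k(a_\ell Y_k)(x/\abs{x})$ has $\partial_\nu U=a_\ell Y_k$ and
\begin{equation*}
 \Delta U=k^{-1}\abs{x}^{k-2}\bigl(2\nabla_{\partial B}a_\ell\cdot\nabla_{\partial B}Y_k+Y_k\Delta_{\partial B}a_\ell\bigr).
\end{equation*}
So the right-hand side of \eqref{eq:quasi} is $O(N^C/k)$, and up to an error of that size in $L^2(B)$,
\begin{equation*}
 \gamma_k\nabla u^{\gamma_k}_{a_\ell Y_k}=a_\ell\abs{x}^{k-1}\bigl(Y_k\nu+k^{-1}\nabla_{\partial B}Y_k\bigr).
\end{equation*}
Insert this and \eqref{eq:darboux} in $I_k$, and replace $X=\sum_{\ell\geq1}a_\ell\nabla u^{\gamma_k}_{e_\ell}$ by its boundary value. Using \eqref{eq:oscint} with $\theta$ as the phase, we get
\begin{align*}
 I_k&=c_k'\int_{\partial B}h\sin\vartheta_k\bigl(\sin\vartheta_k\,Z_a(\gamma_k)+\sin\theta\cos\vartheta_k\,X\cdot\nu\bigr)\di S+O(N^Ck^{-1/2})\\
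 &=\tfrac12c_k'\inner{Z_a(\gamma_k),h}+O(N^Ck^{-1/2}),
\end{align*}
where $c_k'/c_k\to\int_0^\infty\zeta(t)\e^{-t}\,\di t>0$. For $\delta$ small, the errors here and in \eqref{eq:Ik} tend to zero. Hence $\inner{Z_a(\gamma_k),h}\to0$, and \eqref{eq:glued} gives $\inner{V\psi_k,h}\to0$. \hfill\qed

\appendix

\section{Extension of the stability estimate}\label{sec:energy}

The main theorem of \cite{CGR} gives the following for conductivities that are uniformly positive and uniformly bounded in $C^{1,\alpha}(\overline\Omega)$. If their Dirichlet-to-Neumann maps differ by at most a small $\epsilon$ as operators $H^{1/2}\to H^{-1/2}$, then $\norm{\gamma-\tg}_\infty\leq C\abs{\log\epsilon}^{-c}$. These maps are the inverses of the ND maps on mean-free functions. So \eqref{eq:log} follows from \eqref{eq:main} and the next proposition.

\begin{proposition}
For $\gamma,\tg\in\LM$, the operator $D=\Lambda(\gamma)-\Lambda(\tg)$ satisfies $\norm{D}_{H^{-1/2}\to H^{1/2}}\leq C\norm{D}^c$, with $C,c>0$ independent of $\gamma$ and $\tg$.
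\end{proposition}

\begin{proof}
Let $\norm{D}\leq\epsilon<1$ and $\eta=(\gamma^{-1}-\tg^{-1})|_{\bO}$, and let $\Pi$ subtract the mean. For smooth $f$ put $\psi=\Lambda(1)f$. Applying \eqref{eq:quasi} to the harmonic extension of $\psi$, for both conductivities, gives
\begin{equation}\label{eq:principal}
 \norm{Df-\Pi(\eta\psi)}_{H^{1/2}}\leq C\norm{\psi}_{H^{-1/2}}.
\end{equation}
Extend by complex linearity and take $\psi=\Pi\e^{\I k\phi}$, with $\norm{f}\leq Ck$. Cutting out small caps at the critical points and integrating by parts shows that $\norm{\e^{\I k\phi}}_{H^{-1/2}}\leq Ck^{-c}$. In particular, the means of $\e^{\I k\phi}$ and $\eta\e^{\I k\phi}$ are $O(k^{-c})$. Thus $\norm{\eta}\leq C(k\epsilon+k^{-c})$. Optimising in $k$ and interpolating with the Lipschitz bound gives $\norm{\eta}_{C^{3/4}}\leq C\epsilon^c$, for a new $c>0$.

Functions in $C^{3/4}$ are multipliers on $H^{1/2}(\bO)$. For $f\perp\mathcal H_N$, \eqref{eq:principal} therefore yields
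\begin{equation*}
 \norm{Df}_{H^{1/2}}\leq C(\epsilon^c+N^{-1})\norm{f}_{H^{-1/2}}.
\end{equation*}
For $f,g\in\mathcal H_N$ we have $\abs{\inner{Df,g}}\leq CN\epsilon\norm{f}_{H^{-1/2}}\norm{g}_{H^{-1/2}}$. As $D$ is self-adjoint, taking $N=\lceil\epsilon^{-1/2}\rceil$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APSS} G.~S. Alberti, D.~Poletti, S.~Sanna, and M.~Santacesaria. Analytic inverse problems with finitely many random measurements. arXiv:2608.14324, 2026.

\bibitem{AS} G.~S. Alberti and M.~Santacesaria. Calder\'on's inverse problem with a finite number of measurements. \emph{Forum Math. Sigma}, 7:e35, 2019.

\bibitem{Axler} S.~Axler, P.~Bourdon, and W.~Ramey. \emph{Harmonic Function Theory}. Springer, second edition, 2001.

\bibitem{Bers} L.~Bers. Local behavior of solutions of general linear elliptic equations. \emph{Comm. Pure Appl. Math.}, 8:473--496, 1955.

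\bibitem{Bogachev} V.~I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{Calderon} A.~P. Calder\'on. On an inverse boundary value problem. In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., 1980.

\bibitem{CGR} P.~Caro, A.~Garc\'ia, and J.~M. Reyes. Stability of the Calder\'on problem for less regular conductivities. \emph{J. Differential Equations}, 254:469--492, 2013.

\bibitem{CR} P.~Caro and K.~M. Rogers. Global uniqueness for the Calder\'on problem with Lipschitz conductivities. \emph{Forum Math. Pi}, 4:e2, 2016.

\bibitem{GH} H.~Garde and M.~Hirvensalo. Linearized Calder\'on problem: Reconstruction of unbounded perturbations in three dimensions. \emph{SIAM J. Appl. Math.}, 85:210--223, 2025.

\bibitem{Gubinelli} M.~Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.}, 216:86--140, 2004.

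\bibitem{HP} M.~Hairer and N.~S. Pillai. Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths. \emph{Ann. Probab.}, 41:2544--2598, 2013.

\bibitem{Harrach} B.~Harrach. Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes. \emph{Inverse Problems}, 35:024005, 2019.

\bibitem{Hirvensalo} M.~Hirvensalo. An adaptive direct reconstruction method for a linearized problem of electrical impedance tomography. arXiv:2612.09715, 2026.

\bibitem{KSU} C.~E. Kenig, J.~Sj\"ostrand, and G.~Uhlmann. The Calder\'on problem with partial data. \emph{Ann. of Math.}, 165:567--591, 2007.

\bibitem{Klibanov} M.~V. Klibanov. Convexification of restricted Dirichlet-to-Neumann map. arXiv:1708.01914, 2017.

\bibitem{KLZ} M.~V. Klibanov, J.~Li, and W.~Zhang. Electrical impedance tomography with restricted Dirichlet-to-Neumann map data. arXiv:1803.11193, 2018.

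\bibitem{KV} R.~Kohn and M.~Vogelius. Determining conductivity by boundary measurements. \emph{Comm. Pure Appl. Math.}, 37:289--298, 1984.

\bibitem{LM} J.-L. Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~III}. Springer, 1973.

\bibitem{OpenAI} OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, github.com/openai/math, 2026.

\bibitem{SYC} T.~Sauer, J.~A. Yorke, and M.~Casdagli. Embedology. \emph{J. Stat. Phys.}, 65:579--616, 1991.

\bibitem{Stefanov} P.~Stefanov. Generic uniqueness for two inverse problems in potential scattering. \emph{Comm. Partial Differential Equations}, 17:55--68, 1992.

\bibitem{SU} J.~Sylvester and G.~Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math.}, 125:153--169, 1987.

\bibitem{Szego} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society, fourth edition, 1975.

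\end{thebibliography}

\end{document}
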